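\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uv}{\underline{v}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Kernels of the generalized Fourier transforms of $\mathfrak{sl}(2)$ and $\mathfrak{osp}(1|2)$ in arbitrary dimension}
\author{Claude}
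\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Bie, Oste and Van der Jeugt classified the generalized Fourier transforms on $\mR^m$ that come from the enveloping algebra of $\mathfrak{sl}(2)$. They summed the kernel series for some of those with periodic eigenvalues, mainly in even dimension.

We give an integral formula and an optimal bound for the kernel of every periodic transform in every dimension, and decide exactly when a closed formula exists. We then drop periodicity. For $m\ge3$ we show that the possible growth exponents of the kernel are $0$ and the points of $[\frac{m-3}2,\frac{m-1}2]$, and we classify the transforms with bounded kernel.

The formula and the bound extend to $\mathfrak{osp}(1|2)$. In particular, the Clifford-Fourier kernel has exact order of growth $(m-2)/2$ in odd dimension too. For $m\ge3$ the Clifford-Fourier transform satisfies no Hausdorff-Young inequality with $p<2$.
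\end{abstract}

\section{Introduction}

The Fourier transform on $\mR^m$,
\[
(\cF f)(y)=\frac1{(2\pi)^{m/2}}\int_{\mR^m}\e^{i\langle x,y\rangle}f(x)\dd x ,
\]
has a kernel that is explicit and bounded. It is also the exponential $\e^{i\frac\pi2(h-\frac m2)}$, where $h=\frac12(|x|^2-\Delta)$ belongs to a realization of $\mathfrak{sl}(2)$, and it solves the Helmholtz relations
\begin{equation}\label{helm}
T\circ\Delta_x=-|y|^2\circ T,\qquad T\circ|x|^2=-\Delta_y\circ T .
\end{equation}

De Bie, Oste and Van der Jeugt \cite{DOV} found all solutions of \eqref{helm} that are diagonal on the Hermite basis and satisfy $T^4=\operatorname{id}$. These have the form $\e^{i\frac\pi2F(\sqrt\Omega)}\cF$, with $\Omega$ the Casimir element. They are labelled by an arbitrary sequence of eigenvalues $\mu_k\in\{\pm1,\pm i\}$, and their kernels are series of Bessel functions and Gegenbauer polynomials. Of the $256$ transforms with $4$-periodic eigenvalues, the series is summed in \cite{DOV} for $64$ in each even dimension and for $16$ in each odd dimension. The authors point to the lack of a formula for $m=3$ as the obstacle in odd dimension.

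Later work has concentrated on the parallel class for $\mathfrak{osp}(1|2)$ and on the related Clifford-Fourier transform of \cite{BDS}. For even $m$, De Bie and Xu \cite{DX} had bounded its kernel by $C((1+|x|)(1+|y|))^{(m-2)/2}$; see \cite{DD} for the fractional version. Constales, De Bie and Lian \cite{CDL} obtained an integral representation in all dimensions, but no bound. Lian, Bao, De Bie and Constales \cite{LBDC} proved the bound $C(1+|x||y|)^{(m-2)/2}$ for a wider family when $m$ is even. For odd $m$ they bounded a subfamily that excludes the Clifford-Fourier kernel, for which the problem remained open (see also \cite{DM}). Recently De Martino and Xu \cite{DMX} proved, again for even $m$, the bound $C(\sin\theta)^{-(m-2)/2}$ in terms of the angle $\theta$ between $x$ and $y$, leaving its optimality open.

The present paper treats all dimensions. For periodic eigenvalues, of any period, Theorem~\ref{formula} expresses the kernel by one-dimensional integrals, and Theorem~\ref{bound} gives the optimal estimate
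\begin{equation}\label{main}
|K(x,y)|\le C\left(\frac{1+|x||y|}{1+|x\wedge y|}\right)^{(m-2)/2}.
\end{equation}
Theorem~\ref{closed} determines when a closed formula exists; among the $4$-periodic transforms, the list in \cite{DOV} turns out to be complete. By Theorem~\ref{HYper}, for $m\ge3$ the only periodic transforms that obey a Hausdorff-Young inequality with some $p<2$ are combinations of $\cF$ and $\cF^{-1}$. Theorem~\ref{cliff} and Corollary~\ref{CFT} give the Clifford versions, including \eqref{main} for the Clifford-Fourier kernel in odd dimension.

We also study the complete class of \cite{DOV}, with no periodicity, for $m\ge3$. Theorem~\ref{growth} lists all possible growth exponents of the kernel. Theorem~\ref{bounded} classifies the bounded kernels: for $m\ge4$ they are those with $\mu_{k+2}=-\mu_k$ for all large $k$, while for $m=3$ there are others. Theorem~\ref{HYgen} shows that the Hausdorff-Young inequality forces this same condition exactly when $p<2(m-1)/(m+1)$.

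Several of the methods have precedents. The proof of Theorem~\ref{formula} uses the Laplace transform technique of \cite{CDL}. Contour integrals have been applied to related Bessel series in \cite{Ford,DLM}, and growth of such series near conjugate points on a sphere is studied in \cite{Taira}. The counterexample in Theorem~\ref{HYper} is of Knapp type, and the dyadic interpolation in Theorem~\ref{HYgen} is modelled on the estimates for spherical harmonics in \cite{Sogge}.

Section~\ref{sec2} deals with the scalar transforms, first with and then without periodicity. Section~\ref{sec3} covers Clifford analysis, and Section~\ref{sec4} records what remains open. Facts on special functions and two longer proofs are placed in the appendix.

\section{Fourier transforms in harmonic analysis}\label{sec2}

Throughout, $m\ge2$ and
\[
\lambda=\tfrac{m-2}2,\qquad z=|x||y|,\qquad w=\cos\theta,\qquad s=\langle x,y\rangle=zw,\qquad t=|x\wedge y|=z\sin\theta .
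\]
The letters $c,C$ denote positive constants that may change from line to line. Let $\{H_k^{(\ell)}\}$ be a basis of the space $\cH_k$ of spherical harmonics of degree $k$, and let $\phi_{j,k,\ell}=L_j^{k+\lambda}(|x|^2)H_k^{(\ell)}\e^{-|x|^2/2}$. The class studied in \cite{DOV} consists of the linear operators on $\cS(\mR^m)$ that satisfy
\begin{itemize}
\item[(i)] the relations \eqref{helm},
\item[(ii)] $T\phi_{j,k,\ell}=\mu_{j,k}\phi_{j,k,\ell}$ with $\mu_{j,k}\in\mC$,
\item[(iii)] $T^4=\operatorname{id}$.
\end{itemize}

For a bounded sequence $\mu=(\mu_k)_{k\ge0}$, let $T_\mu$ act as $i^{-k}\mu_k\cF$ on the functions $f(|x|)H_k(x)$. It is bounded on $L^2$ and commutes with $h$, so it is continuous on $\cS(\mR^m)$. It satisfies (i) and (ii). By \cite[Lemma 2.2, Theorem 2.9]{DOV}, the solutions of (i)--(iii) agree on the Hermite basis with the operators $T_\mu$ for which $\mu_k\in\{\pm1,\pm i\}$. By \cite[Proposition 2.3]{DOV}, on that basis
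\begin{equation}\label{kernel}
(T_\mu f)(y)=\frac1{(2\pi)^{m/2}}\int_{\mR^m}K_\mu(x,y)f(x)\dd x,\qquad K_\mu=\sum_{k\ge0}\mu_k\,\cJ_k(z)Z_k(w),
\end{equation}
where
\[
\cJ_k(z)=2^\lambda\Gamma(\lambda+1)z^{-\lambda}J_{k+\lambda}(z),\qquad Z_k(w)=\frac{k+\lambda}{\lambda}C_k^\lambda(w).
\]
For $m=2$ one reads $Z_0=1$ and $Z_k=2\cos k\theta$. We also write $K_\mu(z,w)$ for the kernel. One has $|Z_k|\le Z_k(1)=d_k=\dim\cH_k$. For $m\ge3$, $d_k$ is a polynomial in $k$ with leading term $2k^{2\lambda}/(2\lambda)!$.

We call $\mu$ \emph{antiperiodic} if $\mu_{k+2}=-\mu_k$ for all $k$. In that case $T_\mu$ is a combination of $\cF^{\pm1}$ and $K_\mu=\mu_0\cos s+\mu_1\sin s$.

\begin{lemma}\label{crude}
One has $\sum_kd_k|\cJ_k(z)|\le C(1+z)^{(m-1)/2}$. Formula \eqref{kernel} holds for all $f\in\cS(\mR^m)$, and every solution of (i)--(iii) is equal to some $T_\mu$.
\end{lemma}
\begin{proof}
Parseval's identity on the sphere, applied to $\e^{is}=\sum i^k\cJ_kZ_k$, gives $\sum d_k\cJ_k^2=1$. So the terms with $k\le3z$ contribute at most $(\sum_{k\le3z}d_k)^{1/2}\le C(1+z)^{(m-1)/2}$. For the other terms use
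\begin{equation}\label{small}
|\cJ_k(z)|\le(z/2)^k/k!\le2^{-k}\qquad(z\le k/3).
\end{equation}
Formula \eqref{kernel} now extends by density.

If $T$ solves (i)--(iii), then $D=T-T_\mu$ commutes with $h$ and kills the Hermite basis. Given an eigenvalue $E$ of $h$, write $f=f_E+(h-E)g$ with $f_E$ in the eigenspace and $g\in\cS(\mR^m)$. Then $Df=(h-E)Dg$ is orthogonal to that eigenspace. Hence $Df=0$.
\end{proof}

For $|y|=1$ the function $K=K_\mu(\cdot,y)$ solves $\Delta K=-K$. It therefore obeys the interior estimate
\begin{equation}\label{interior}
|K(x_0)|+|\nabla K(x_0)|\le C\int_{|x-x_0|\le1}|K(x)|\dd x .
\end{equation}

\subsection{An integral formula for the kernel}

A periodic sequence is a finite sum $\mu_k=\sum_\zeta c_\zeta\zeta^k$ over roots of unity $\zeta=\e^{i\gamma}$, $|\gamma|\le\pi$. It is antiperiodic exactly when $c_\zeta=0$ for $\zeta\ne\pm i$. Our proofs use only $|\zeta|=1$, so they apply to any such finite sum. Put
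\[
\Phi_\zeta=\Phi^\lambda_\zeta=\sum_{k\ge0}\zeta^k\cJ_k(z)Z_k(w),\qquad
\Psi^\lambda_\zeta=\frac1\lambda\sum_{k\ge0}\zeta^k\cJ_k(z)C_k^\lambda(w)\quad(\lambda>0).
\]

\begin{theorem}\label{formula}
For $m\ge2$ and periodic $\mu$ one has $K_\mu=\sum_\zeta c_\zeta\Phi_\zeta$. With $Q=(1-u)(1+\zeta^2u)$,
\begin{align}
\Phi^\lambda_\zeta&=\e^{\zeta s}-\frac{(1+\zeta^2)z}2\int_0^1u^\lambda\e^{u\zeta s}\,\frac{J_1(z\sqrt Q)}{\sqrt Q}\dd u,\label{Phi}\\
\Psi^\lambda_\zeta&=\int_0^1u^{\lambda-1}\e^{u\zeta s}J_0(z\sqrt Q)\dd u\qquad(\lambda>0).\label{Psi}
\end{align}
\end{theorem}
\begin{proof}
All expressions are entire in $\zeta$, so we may take $0\le\zeta<1$. Let $\lambda>0$, fix $w$, and put $A=(1-\zeta^2)/2$, $B=(1+\zeta^2)/2$. Take $\sigma>1$ and $r=\sqrt{\sigma^2+1}$. By \eqref{laplace} and \eqref{generating},
\[
\int_0^\infty\e^{-\sigma z}z^\lambda\Psi^\lambda_\zeta\dd z=\frac{\Gamma(\lambda)}{r\,(A\sigma+Br-\zeta w)^\lambda}=\int_0^\infty v^{\lambda-1}\e^{\zeta wv}\,\frac{\e^{-v(A\sigma+Br)}}r\dd v .
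\]
By \eqref{laplace}, the last fraction is the Laplace transform of the function that vanishes for $z<v$ and equals
\[
J_0\bigl(\sqrt{(z-Av)^2-B^2v^2}\bigr)=J_0\bigl(\sqrt{(z-v)(z+\zeta^2v)}\bigr)
\]
for $z>v$. Inverting and substituting $v=zu$ gives \eqref{Psi}.

Next, $\Phi^\lambda_\zeta=(\lambda+\zeta\partial_\zeta)\Psi_\zeta^\lambda$ and $(\lambda+\zeta\partial_\zeta)(u^{\lambda-1}\e^{u\zeta s})=\partial_u(u^\lambda\e^{u\zeta s})$. An integration by parts yields
\[
\Phi^\lambda_\zeta=\e^{\zeta s}+\int_0^1u^{\lambda-1}\e^{u\zeta s}(\zeta\partial_\zeta-u\partial_u)J_0(z\sqrt Q)\dd u .
\]
Since $(\zeta\partial_\zeta-u\partial_u)Q=(1+\zeta^2)u$, this is \eqref{Phi}. The argument works for all real $\lambda>0$, and the case $m=2$ follows by letting $\lambda\to0$.
\end{proof}

In particular, all $256$ kernels of \cite[Theorem 2.13]{DOV} are combinations of $\e^{\pm is}$ and
\[
\Phi_{\pm1}=\e^{\pm s}-z\int_0^{\pi/2}(\cos\psi)^\lambda\,\e^{\pm s\cos\psi}J_1(z\sin\psi)\dd\psi .
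\]

\subsection{Bounds for the kernel}

The two terms in \eqref{Phi} can be exponentially large, so we estimate the series in a different way. Write $\alpha_\pm=|1-\rho\e^{\pm i\theta}|$.

\begin{lemma}\label{contour}
Let $m\ge3$. Suppose that $P(\rho)=\sum a_k\rho^k$ converges for $|\rho|<1$, takes values in a finite-dimensional normed space, and satisfies
\begin{equation}\label{hyp}
|P(\rho)|\le(\alpha_++\alpha_-)(\alpha_+\alpha_-)^{-\lambda-1}.
\end{equation}
Then $|\sum\zeta^ka_k\cJ_k(z)|\le C_m\,z^\lambda(1+t)^{-\lambda}$ for $|\zeta|=1$ and $z\ge1$.
\end{lemma}
\begin{proof}
Use Schl\"afli's integral \eqref{schlafli} with radius $\e^{1/z}$ and sum under the integral sign. On the circle the exponential factor has modulus at most $\e^{z\sinh(1/z)}\le C$. Hence
\[
\Bigl|\sum\zeta^ka_kJ_{k+\lambda}(z)\Bigr|\le C\int_{-\pi}^\pi|P(\e^{-1/z+i\phi})|\dd\phi+C\int_{1/z}^\infty\e^{-zu}|P(-\zeta\e^{-u})|\dd u .
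\]
For $|\rho|\le\e^{-1/z}$ we have $\alpha_\pm\ge1-|\rho|\ge c/z$ and $\alpha_++\alpha_-\ge2|\rho|\sin\theta$. Thus $\max\alpha_\pm\ge c(z^{-1}+\sin\theta)$, and
\[
|P(\rho)|\le C(z^{-1}+\sin\theta)^{-\lambda}\bigl(\alpha_+^{-\lambda-1}+\alpha_-^{-\lambda-1}\bigr).
\]
The integral of $\alpha_\pm^{-\lambda-1}$ over the circle is at most $C\int_0^\pi(z^{-1}+\phi)^{-\lambda-1}\dd\phi\le Cz^\lambda$. Its contribution on the ray is at most $Cz^{\lambda+1}\int_0^\infty\e^{-zu}\dd u=Cz^\lambda$. Dividing by $z^\lambda$ finishes the proof.
\end{proof}

The behaviour on the axis $w=\pm1$ is governed by $G_\zeta(z)=\sum_{k\ge0}\zeta^kJ_{k+\lambda}(z)$. The recurrences \eqref{recur} give
\begin{align}
G_\zeta'-i\sin\gamma\,G_\zeta&=\tfrac12\bigl(J_{\lambda-1}+\zeta^{-1}J_\lambda\bigr),\label{ode}\\
(\lambda+\zeta\partial_\zeta)G_\zeta&=\tfrac z2(\zeta+\zeta^{-1})G_\zeta+\tfrac z2\bigl(J_{\lambda-1}-\zeta^{-1}J_\lambda\bigr).\label{euler}
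\end{align}

\begin{lemma}\label{axis}
Let $\zeta=\e^{i\gamma}$ and let $q$ be a monic polynomial of degree $n$.
\begin{itemize}
\item[(a)] One has $\sum_kq(k)\zeta^kJ_{k+\lambda}=P_0G_\zeta+P_1J_\lambda+P_2J_{\lambda-1}$, where the $P_j$ are polynomials in $z$ of degree at most $n$, and the coefficient of $z^n$ in $P_0$ is $\cos^n\gamma$.
\item[(b)] If $m\ge3$ and $n\ge1$, this sum equals $z^n\max(\cos\gamma,0)^n\e^{i(z\sin\gamma-\lambda\gamma)}+O(z^{n-1/2})$ as $z\to\infty$.
\item[(c)] If $m=2$, then $G_\zeta(z)$ is bounded uniformly in $\zeta$ and $z\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows by iterating \eqref{euler}. For (b), equation \eqref{ode} and $G_\zeta(0)=0$ give
\[
\e^{-iz\sin\gamma}G_\zeta(z)=\frac12\int_0^z\e^{-iu\sin\gamma}\bigl(J_{\lambda-1}(u)+\bar\zeta J_\lambda(u)\bigr)\dd u .
\]
By \eqref{asymp} this is $O(z^{1/2})$, which settles the case $\cos\gamma=0$. Otherwise the integral converges as $z\to\infty$, with error $O(z^{-1/2})$. By \eqref{laplace} and Abel's theorem, the limit is $\omega^{-\lambda}(\omega+\bar\zeta)/(2|\cos\gamma|)$ with $\omega=|\cos\gamma|+i\sin\gamma$. This equals $\e^{-i\lambda\gamma}$ if $\cos\gamma>0$ and $0$ if $\cos\gamma<0$.

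For $m=2$ the solution of \eqref{ode} with $G_\zeta(0)=1$ is
\[
G_\zeta(z)=\frac12\Bigl(\e^{iz\sin\gamma}+J_0(z)+\cos\gamma\int_0^z\e^{i(z-u)\sin\gamma}J_0(u)\dd u\Bigr),
\]
and (c) follows from \eqref{osc}.
\end{proof}

\begin{theorem}\label{bound}
For $m\ge2$ and periodic $\mu$,
\[
|K_\mu(x,y)|\le C_m\Bigl(\sum_\zeta|c_\zeta|\Bigr)\Bigl(\frac{1+z}{1+t}\Bigr)^\lambda .
\]
If $m\ge3$ and $\mu$ is not antiperiodic, then $\limsup_{z\to\infty}z^{-\lambda}\max_\pm|K_\mu(z,\pm1)|>0$.
\end{theorem}
\begin{proof}
For $z\le1$ the bound follows from Lemma~\ref{crude}. For $z\ge1$ and $m\ge3$, take $a_k=Z_k(w)$ in Lemma~\ref{contour}. Condition \eqref{hyp} holds by \eqref{generating}, because
\[
1-\rho^2=(1-\rho\e^{i\theta})+\rho\e^{i\theta}(1-\rho\e^{-i\theta}).
\]
For $m=2$, use $\Phi_\zeta=G_{\zeta\e^{i\theta}}+G_{\zeta\e^{-i\theta}}-J_0$ and Lemma~\ref{axis}(c).

For $m\ge3$, Lemma~\ref{axis}(b), applied to $d_k$, gives
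\[
z^{-\lambda}K_\mu(z,1)=C\sum_{\cos\gamma>0}c_\zeta(\cos\gamma)^{2\lambda}\e^{i(z\sin\gamma-\lambda\gamma)}+O(z^{-1/2}).
\]
The frequencies $\sin\gamma$ in this sum are distinct, so it tends to zero only if all its coefficients vanish. The terms with $\cos\gamma<0$ are detected in the same way, using $\Phi_\zeta(z,-1)=\Phi_{-\zeta}(z,1)$.
\end{proof}

\subsection{Closed formulas for the kernel}

Let $\cB$ be the algebra of functions of $z>0$ generated by the rational functions and by all $z^a$, $\e^{bz}$ and $J_\nu(bz)$, with complex parameters and $b\neq0$. We say that a kernel has a \emph{closed formula} if $K(\cdot,w)\in\cB$ for every $w\in[-1,1]$. All the closed formulas in \cite{DOV,DX} are of this type. We extend a periodic sequence periodically to $\mZ$.

\begin{theorem}\label{closed}
Let $\mu$ be periodic. For odd $m$, the kernel $K_\mu$ has a closed formula if and only if $\mu$ is antiperiodic. For even $m$, it has one if and only if
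\begin{equation}\label{sym}
\mu_{-k-2\lambda}=(-1)^{k+\lambda}\mu_k\qquad(k\in\mZ),
\end{equation}
and then
\begin{equation}\label{closedK}
K_\mu=\sum_\zeta c_\zeta\zeta^{-\lambda}\Bigl(\partial_s-\frac st\,\partial_t\Bigr)^\lambda\bigl[\e^{is\sin\gamma}\cos(t\cos\gamma)\bigr].
\end{equation}
In all other cases, already $K_\mu(\cdot,1)\notin\cB$.
\end{theorem}
\begin{proof}
Let $m$ be even and put $\zeta'=-\bar\zeta$. Condition \eqref{sym} says that $c_\zeta\zeta^{-\lambda}=c_{\zeta'}\zeta'^{-\lambda}$ for all $\zeta$. The generating function of the $J_k$ gives
\[
\Phi^0_\zeta+\Phi^0_{\zeta'}=2\sum_{k\in\mZ}\zeta^kJ_k(z)\cos k\theta=2\e^{is\sin\gamma}\cos(t\cos\gamma).
\]
The derivative in $s$ at fixed $z$ is $\partial_s-\frac st\partial_t$, and by \eqref{Phi} it maps $\Phi^\lambda_\zeta$ to $\zeta\Phi_\zeta^{\lambda+1}$. This proves \eqref{closedK}. It also shows that each $\zeta^\lambda\Phi_\zeta+\zeta'^\lambda\Phi_{\zeta'}$ has a closed formula.

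Now suppose that the stated condition fails. Subtract the terms $\Phi_{\pm i}=\e^{\pm is}$ and, for even $m$, suitable multiples of the combinations just found. There remains a nonempty sum over $\zeta\ne\pm i$, which for even $m$ contains at most one member of each pair $\{\zeta,\zeta'\}$. By Lemma~\ref{axis}(a), its value at $w=1$ is $z^{-\lambda}\sum P_\zeta G_\zeta$ modulo $\cB$, with nonzero polynomials $P_\zeta$. By Lemma~\ref{indep}, this is not in $\cB$.
\end{proof}

For the $4$-periodic transforms of \cite{DOV} in even dimension one has $\mu_k=i^{k+F(k+\lambda)}$, and \eqref{sym} means $F(1)\equiv F(3)\pmod4$. These are the $64$ transforms of \cite[Theorem 2.16]{DOV}. The $16$ antiperiodic ones are covered by \cite[Lemma 2.18]{DOV}. So no further $4$-periodic transform has a closed formula.

\subsection{Hausdorff-Young inequality}

For $1\le p<2$ and $1/p+1/p'=1$, we say that $T$ satisfies $(\mathrm{HY}_p)$ if $\|Tf\|_{p'}\le C\|f\|_p$ for all $f\in\cS(\mR^m)$. By interpolation with $L^2$, a bounded kernel gives $(\mathrm{HY}_p)$ for every $p$. This covers all periodic transforms when $m=2$.

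\begin{theorem}\label{HYper}
Let $m\ge3$ and let $\mu$ be periodic but not antiperiodic. Then $T_\mu$ fails $(\mathrm{HY}_p)$ for every $1\le p<2$.
\end{theorem}
\begin{proof}
Choose $\zeta_0\ne\pm i$ with $c_{\zeta_0}\ne0$. Let $\tau=\pm\zeta_0$, with the sign chosen so that $a=\Re\tau>0$. Hecke's identity gives
\[
T_\mu\bigl(H_k\e^{-\tau|x|^2/2}\bigr)=\mu_k\tau^{-k-m/2}H_k\e^{-\bar\tau|y|^2/2}.
\]
If $v\in\mC^m$ and $\sum v_j^2=0$, then $\langle v,x\rangle^k\in\cH_k$, where the pairing is bilinear. Summing the exponential series, we get
\begin{equation}\label{gauss}
T_\mu\bigl(\e^{\langle v,x\rangle-\tau|x|^2/2}\bigr)=\tau^{-m/2}\sum_\zeta c_\zeta\,\e^{\zeta\bar\tau\langle v,y\rangle-\bar\tau|y|^2/2}.
\end{equation}
Write $x=(x_1,x_2,x'')$ and fix a nonzero $g\in C_c^\infty(\mR^{m-2})$. For large $R$ put
\[
v_\xi=\bigl(R,\,i\sqrt{R^2-|\xi|^2},\,i\xi\bigr),\qquad f_R(x)=\e^{-R^2/2a}\int g(\xi)\,\e^{\langle v_\xi,x\rangle-\tau|x|^2/2}\dd\xi .
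\]
Let $x_R=(R/a,0,0)$ and $\check g(x'')=\int g(\xi)\e^{i\langle\xi,x''\rangle}\dd\xi$. As $R\to\infty$,
\[
|f_R(x+x_R)|=\e^{-a|x|^2/2}\Bigl|\int g(\xi)\,\e^{i(\sqrt{R^2-|\xi|^2}-R)x_2+i\langle\xi,x''\rangle}\dd\xi\Bigr|\longrightarrow f_\infty(x):=\e^{-a|x|^2/2}|\check g(x'')|,
\]
with a Gaussian majorant. Hence $\|f_R\|_p\to\|f_\infty\|_p$.

Now evaluate $T_\mu f_R$ at $y=\pm(x+x_R)$ by \eqref{gauss}. The term with $\zeta=\zeta_0$ has modulus $|c_{\zeta_0}||f_R(x+x_R)|$. For any other term put $\omega=\zeta\bar\zeta_0\ne1$. Since $|\Re(\omega v_\xi)|=R$, its normalized integrand has modulus
\[
|g(\xi)|\exp\Bigl(-\frac a2\bigl|x+x_R-a^{-1}\Re(\omega v_\xi)\bigr|^2\Bigr).
\]
This tends to zero uniformly in $\xi$, because the first coordinate of $\Re(\omega v_\xi)$ is $R\Re\omega$ and $\Re\omega<1$.

By Fatou's lemma, $(\mathrm{HY}_p)$ would therefore give $|c_{\zeta_0}|\|f_\infty\|_{p'}\le C\|f_\infty\|_p$ with $C$ independent of $g$. Replace $\check g(x'')$ by $\check g(x''/\varepsilon)$. As $\varepsilon\to0$ the two sides are comparable to $\varepsilon^{(m-2)/p'}$ and $\varepsilon^{(m-2)/p}$, which is a contradiction.
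\end{proof}

\subsection{Removing the periodicity restriction}

In this subsection $m\ge3$, and $\mu$ is any sequence with values in $\{\pm1,\pm i\}$. Thus $T_\mu$ is an arbitrary solution of (i)--(iii). We call $\mu$ \emph{eventually antiperiodic} if $\mu_{k+2}=-\mu_k$ for all large $k$. Its kernel then differs from an antiperiodic one in finitely many terms, and so is bounded.

We first recover the eigenvalues from the values of the kernel on the axis. Fix a parity class of indices. For $N$ in this class put
\[
U(z)=\sum_{k\equiv N\,(2)}\mu_kd_kJ_{k+\lambda}(z),\qquad b_n(N)=2^{-n}\sum_{j=0}^n\binom nj\mu_{N+2j}.
\]
Note that $U$ is a constant multiple of $z^\lambda\bigl(K_\mu(z,1)+(-1)^NK_\mu(z,-1)\bigr)$. Also, $b_n(N)$ is a nonzero multiple of the $n$-th difference, with step $2$, of the sequence $i^{-k}\mu_k$.

\begin{lemma}\label{recover}
Fix $n\ge m$ and put $\nu=N+\lambda+n$. Uniformly for $0\le R\le N/3$,
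\begin{equation}\label{test}
b_n(N)=(2\lambda)!\,N^{n+1-2\lambda}\int_R^\infty U(z)J_\nu(z)z^{-n-1}\dd z+O(1/N).
\end{equation}
If $\int_0^R|K_\mu(z,\pm1)|^2\dd z=o(R^{m-2})$ for both signs, then $\mu$ is eventually antiperiodic.
\end{lemma}
\begin{proof}
Iterating \eqref{recur} gives $z^{-n}J_\nu=\sum_{j=0}^na_jJ_{N+\lambda+2j}$ with $a_j=(2N)^{-n}\bigl(\binom nj+O(1/N)\bigr)$. For $R=0$ we integrate term by term, as Lemma~\ref{crude} allows. By \eqref{orth} the integral equals $\sum_ja_j\mu_{N+2j}d_{N+2j}/(2(N+2j+\lambda))$, which gives \eqref{test}. By \eqref{Jbounds}, the range $z\le N/3$ contributes an exponentially small amount.

The hypothesis of the second claim implies $\int_{N/3}^\infty|U|^2z^{-2n-1}\dd z=o(N^{4\lambda-2n-1})$. Cauchy-Schwarz, \eqref{orth} and \eqref{test} then give $b_n(N)\to0$. As $2^nb_n(N)\in\mZ[i]$, it vanishes for large $N$. So $i^{-k}\mu_k$ is eventually a polynomial on each parity class. Being bounded, it is eventually constant there.
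\end{proof}

Examples will be built from the kernels $W_N=\cJ_NZ_N-\cJ_{N+2}Z_{N+2}$. If $4\mid N$, subtracting $2W_N$ from the Fourier kernel changes the signs of $\mu_N$ and $\mu_{N+2}$. Using two degrees at once cancels the peak of the Bessel function at its turning point.

\begin{lemma}\label{pair}
Let $N\ge3$ and $\delta=\sin\theta+1/N$. For $z\le N/3$ one has $|W_N|\le CN^{2\lambda}2^{-N}$. For $z\ge N/3$,
\[
|W_N|\le C(N/z)^\lambda\bigl(N^{-1/2}\delta^{-\lambda}+N^{-1/3}\delta^{1-\lambda}\bigr)\le C(N/z)^\lambda N^{\lambda-1/2}.
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{small}. For the second, write
\[
W_N=(\cJ_N-\cJ_{N+2})Z_{N+2}+\cJ_N(Z_N-Z_{N+2}).
\]
By \eqref{recur}, \eqref{Jbounds} and \eqref{Jprime}, we have $|\cJ_N-\cJ_{N+2}|\le Cz^{-\lambda}N^{-1/2}$ and $|\cJ_N|\le Cz^{-\lambda}N^{-1/3}$. By \eqref{geg} and $|d_N-d_{N+2}|\le CN^{2\lambda-1}$, we have $|Z_{N+2}|\le CN^\lambda\delta^{-\lambda}$ and $|Z_N-Z_{N+2}|\le CN^\lambda\delta^{1-\lambda}$.
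\end{proof}

\begin{theorem}\label{growth}
Let $m\ge3$ and put $M_\mu(z)=\max_w|K_\mu(z,w)|$.
\begin{itemize}
\item[(a)] Always $M_\mu(z)\le C(1+z)^{(m-1)/2}$. If $\mu$ is eventually antiperiodic, $M_\mu$ is bounded. Otherwise $\limsup_{z\to\infty}z^{-(m-3)/2}M_\mu(z)>0$.
\item[(b)] For every $\beta\in[\frac{m-3}2,\frac{m-1}2]$ there is a $\mu$, not eventually antiperiodic, such that
\[
0<\limsup_{z\to\infty}z^{-\beta}M_\mu(z)<\infty .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from Lemmas~\ref{crude} and~\ref{recover}.

For (b), put $\|K\|_\beta=\sup(1+z)^{-\beta}|K|$. By Lemma~\ref{pair}, $\|W_k\|_\beta\le C$ for all $k\ge3$. Let $N$ be large and consider the multiples $k$ of $4$ in $[N,2N]$. By \eqref{orth},
\[
\int_0^\infty z^{2\lambda-1}W_k(z,1)^2\dd z\ge cN^{4\lambda-1}.
\]
The range $z\le N/3$ is negligible. By \eqref{Jbounds}, for large $A$ the range $z\ge AN$ contributes at most $CN^{4\lambda-1}/A$. Fixing $A$ large and using $|W_k|\le CN^{\lambda-1/2}$, we obtain
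\[
\int_{N/3}^{AN}|W_k(z,1)|\dd z\ge cN^{\lambda+1/2}.
\]
Sum over $k$. At some $z\in[N/3,AN]$ we then have $\sum_k|W_k(z,1)|\ge cN^{\lambda+1/2}$. The $W_k$ are real, so by keeping those of one sign we get a sum of $W_k$ whose norm $\|\cdot\|_\beta$ is at least some $c_0>0$ independent of $N$. Deleting terms one at a time, we reach a nonempty sum $V_N$ with $c_0\le\|V_N\|_\beta\le c_0+C$.

By Lemma~\ref{pair}, $\max_w|V_N|$ tends to zero as $z\to\infty$, and it is exponentially small in $N$ for $z\le N/3$. So we can choose $N_1<N_2<\cdots$ growing so fast that $|V_{N_n}|\le c_04^{-n-1}$ outside an interval $I_n$, where the $I_n$ are disjoint and tend to infinity. Then $\e^{is}-2\sum_nV_{N_n}$ is the kernel of a sequence $\mu$ that is not eventually antiperiodic, and $\|K_\mu\|_\beta<\infty$. For $\beta>0$ the lower bound comes from the term $V_{N_n}$ on $I_n$. For $\beta=0$, which forces $m=3$, it comes from (a).
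\end{proof}

Call a set of positive integers \emph{sparse} if the number of its elements in $[R,2R]$ is bounded independently of $R$. Let $S_k=\mu_k+\mu_{k-2}+\mu_{k-4}+\cdots$, the sum ending with $\mu_0$ or $\mu_1$.

\begin{theorem}\label{bounded}
For $m\ge4$, the kernel $K_\mu$ is bounded if and only if $\mu$ is eventually antiperiodic. For $m=3$, it is bounded if and only if $(S_k)_{k\ge1}$ agrees with a $4$-periodic sequence outside a sparse set.
\end{theorem}
\begin{proof}
The case $m\ge4$ is contained in Theorem~\ref{growth}(a). The case $m=3$ is proved in Appendix~\ref{three}.
\end{proof}

The case $m\ge4$ is the endpoint $p=1$ of a statement with an exact threshold.

\begin{theorem}\label{HYgen}
Let $m\ge3$ and $p_0=2(m-1)/(m+1)$. For $1\le p<p_0$, the transform $T_\mu$ satisfies $(\mathrm{HY}_p)$ if and only if $\mu$ is eventually antiperiodic. On the other hand, there is a $\mu$ that is not eventually antiperiodic and for which $T_\mu$ satisfies $(\mathrm{HY}_p)$ for all $p_0\le p<2$.
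\end{theorem}
\begin{proof}
For the first claim only necessity needs proof, and by Theorem~\ref{growth} we may assume $p>1$. Let $f\in C_c^\infty$ be supported in $|x|\le R$, with $R\ge1$. By \eqref{helm},
\[
(1-R^{-2}\Delta)^mT_\mu f=T_\mu\bigl((1+R^{-2}|x|^2)^mf\bigr).
\]
The convolution kernel of $(1-R^{-2}\Delta)^{-m}$ has $L^p$ norm $CR^{m/p'}$. So $(\mathrm{HY}_p)$ gives $|T_\mu f(y)|\le CR^{m/p'}\|f\|_p$. By duality, $\int_{|x|\le R}|K_\mu(x,y)|^{p'}\dd x\le CR^m$ for $|y|=1$. Applying \eqref{interior} along the line through $y$ gives $\int_0^R|K_\mu(z,\pm1)|^{p'}\dd z\le CR^m$. By H\"older's inequality,
\[
\int_0^R|K_\mu(z,\pm1)|^2\dd z\le CR^{1+2(m-1)/p'}.
\]
For $p<p_0$ this is $o(R^{m-2})$, and Lemma~\ref{recover} applies.

For the second claim it suffices, by interpolation, to treat $p=p_0$. For $m=3$ use Theorem~\ref{growth}(b) with $\beta=0$. Let $m\ge4$, so that $p_0>1$. Choose $\chi\in C_c^\infty(\frac12,2)$ real and equal to $1$ on $[1,\frac32]$, and let $\Pi_N$ multiply harmonics of degree $k$ by $\chi(k/N)$. We use two standard facts on the sphere \cite[Sections 2.6, 3.4]{DaiXu}, applied at each radius: the $\Pi_N$ are uniformly bounded on $L^1$, and $\|(\sum_n|\Pi_{4^n}f|^2)^{1/2}\|_p\le C\|f\|_p$ for $1<p<\infty$.

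For $N\ge4$, let $T^N$ be the operator with kernel $W_N$. For dyadic $\delta\in(\frac1{2N},2]$, let $T^N_\delta$ be the operator obtained by restricting this kernel to $A_\delta=\{\delta\le\sin\theta+1/N<2\delta\}$. Then $T^N=\sum_\delta T_\delta^N\Pi_N$, and Lemma~\ref{pair} gives
\[
\|T^N_\delta\Pi_N\|_{1\to\infty}\le C\bigl(N^{-1/2}\delta^{-\lambda}+N^{-1/3}\delta^{1-\lambda}\bigr).
\]
Each of the two terms of $T^N_\delta$ is a fixed multiple of a unitary Hankel transform in the radius, composed with a convolution on the sphere. By the Funk-Hecke formula, this convolution acts on $\cH_l$ as the spherical integral of $Z_kZ_l/d_l$ over $A_\delta$, with $k=N$ or $N+2$. For $N/2\le l\le2N$, \eqref{geg} bounds this integral by $C\delta^{-2\lambda}\delta^{2\lambda+1}$. Hence $\|T^N_\delta\Pi_N\|_{2\to2}\le C\delta$.

Riesz-Thorin interpolation with parameter $\vartheta=2/(m-1)=1/(\lambda+\frac12)$ now gives
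\[
\|T^N\|_{p_0\to p_0'}\le C\sum_\delta\bigl((N\delta)^{-\vartheta/2}+N^{-\vartheta/3}\delta^{\vartheta/2}\bigr)\le C .
\]
Let $N$ run over $4,4^2,4^3,\dots$. Since $T^N=\Pi_NT^N\Pi_N$,
\[
\sum_N|\langle T^Nf,g\rangle|\le C\Bigl(\sum_N\|\Pi_Nf\|_{p_0}^2\Bigr)^{1/2}\Bigl(\sum_N\|\Pi_Ng\|_{p_0}^2\Bigr)^{1/2}\le C\|f\|_{p_0}\|g\|_{p_0}.
\]
The last step uses Minkowski's inequality, valid as $p_0\le2$, and the square function estimate. So $T_\mu=\cF-2\sum_NT^N$ has the required properties.
\end{proof}

\section{Fourier transforms in Clifford analysis}\label{sec3}

Let $\mathcal Cl_m$ be the complex Clifford algebra with generators $e_j$ and relations $e_je_k+e_ke_j=-2\delta_{jk}$. We give it the Euclidean norm of the coefficients. Put $\ux=\sum x_je_j$ and $\ux\wedge\uy=\frac12(\ux\,\uy-\uy\,\ux)$, so that $|\ux\wedge\uy|=t$. Let $\cM_k$ be the space of homogeneous polynomials of degree $k$ annihilated by the Dirac operator $\sum e_j\partial_{x_j}$. Then $\cH_k\otimes\mathcal Cl_m=\cM_k\oplus\ux\cM_{k-1}$. The angular Dirac operator $\Gamma$ acts on these two summands by $-k$ and $k+m-2$.

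Take two periodic sequences $\mu_k^\pm=\sum_\zeta c^\pm_\zeta\zeta^k$. Let $T$ act as $i^{-k}\mu_k^+\cF$ on $f(|x|)\cM_k$ and as $i^{-k}\mu_k^-\cF$ on $f(|x|)\ux\cM_{k-1}$. This class contains the following transforms.
\begin{itemize}
\item The periodic transforms of \cite[Theorem 3.10]{DOV}, for which $\mu^+_k=\mu_{0,k}$ and $\mu_k^-=i\mu_{0,k-1}$.
\item The transforms with kernel $\e^{i\frac\pi2F(\Gamma_y)}\e^{-is}$, $F\in\mZ[x]$, studied in \cite{LBDC}.
\item In particular the Clifford-Fourier transform, with kernel $\e^{\pm i\frac\pi2\Gamma_y}\e^{-is}$. For it, $\mu^+_k=(\mp1)^k$ and $\mu_k^-=(\pm i)^{m-2}(\pm1)^k$.
\end{itemize}
By \cite[Theorem A.6]{DOV}, the kernel of $T$ is
\begin{equation}\label{kernelC}
K=\sum_{k\ge0}\cJ_k(z)\bigl(\mu_k^+Z_k^++\mu_k^-Z_k^-\bigr),\qquad Z_k^\pm=\tfrac12Z_k\pm\bigl(\tfrac12C_k^\lambda-\mathbf b\,C_{k-1}^{\lambda+1}\bigr),
\end{equation}
where $\mathbf b=\ux\wedge\uy/z$ and $C_{-1}^{\lambda+1}=0$. Thus $K=\sum_\zeta(c_\zeta^+\Phi_\zeta^++c_\zeta^-\Phi_\zeta^-)$ with
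\begin{equation}\label{PhiC}
\Phi_\zeta^\pm=\tfrac12\Phi_\zeta\pm\tfrac12\bigl(\lambda\Psi_\zeta^\lambda-\zeta\,(\ux\wedge\uy)\,\Psi_\zeta^{\lambda+1}\bigr).
\end{equation}
Here $\lambda\Psi^\lambda_\zeta$ is read as $J_0(z)$ when $m=2$. Together with Theorem~\ref{formula}, this is an integral formula for $K$ in every dimension.

\begin{theorem}\label{cliff}
Let $m\ge2$ and let $\mu^\pm$ be periodic.
\begin{itemize}
\item[(a)] $|K(x,y)|\le C_m\sum_\zeta(|c_\zeta^+|+|c^-_\zeta|)\,(1+z)^\lambda(1+t)^{-\lambda}$.
\item[(b)] If both sequences are antiperiodic, $K$ is bounded.
\item[(c)] Suppose that $m\ge3$ and that one of the sequences is not antiperiodic. Then $\max_\theta|K|$ is not $o(z^\lambda)$, and $K$ is not $O((\sin\theta)^{-a})$ for any $0\le a<\lambda$. Moreover, $T$ fails $(\mathrm{HY}_p)$ for every $1\le p<2$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) For $z\le1$ the series is bounded by \eqref{small}. Let $z\ge1$ and $m\ge3$. By \eqref{generating},
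\[
\sum_k\rho^kZ_k^+=\frac{1-\rho w-\rho\,\mathbf b}{(1-2\rho w+\rho^2)^{\lambda+1}} .
\]
Both $|1-\rho w|$ and $|\rho\,\mathbf b|=|\rho|\sin\theta$ are at most $\frac12(\alpha_++\alpha_-)$. So Lemma~\ref{contour} bounds $\Phi^+_\zeta$, and Theorem~\ref{bound} then bounds $\Phi_\zeta^-=\Phi_\zeta-\Phi^+_\zeta$. For $m=2$ and $k\ge1$ we have $Z_k^\pm=\cos k\theta\mp(\mathbf b/\sin\theta)\sin k\theta$, and Lemma~\ref{axis}(c) applies.

(b) For $\zeta=\pm i$ we have $Q=(1-u)^2$. Then $|\Phi_\zeta|=1$ and $|\lambda\Psi_\zeta^\lambda|\le1$, while
\[
|\Psi_\zeta^{\lambda+1}|=\Bigl|\int_0^1(1-u)^\lambda\e^{\mp ius}J_0(zu)\dd u\Bigr|\le C/t
\]
by \eqref{osc} and an integration by parts. Now use \eqref{PhiC}.

(c) Write $K=A(z,w)+(\ux\wedge\uy)B(z,w)$ with $A,B$ scalar. By \eqref{kernelC},
\begin{align}
A(z,1)&=\sum_k\cJ_k(z)\Bigl(\mu_k^+\binom{k+2\lambda}{2\lambda}+\mu_k^-\binom{k+2\lambda-1}{2\lambda}\Bigr),\label{Aaxis}\\
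B(z,1)&=z^{-1}\sum_k\cJ_k(z)(\mu_k^--\mu_k^+)\binom{k+2\lambda}{2\lambda+1}.\notag
\end{align}
At $w=-1$ the terms acquire the factors $(-1)^k$ and $(-1)^{k-1}$ respectively. For some $\zeta\ne\pm i$, one of $c_\zeta^++c_\zeta^-$ and $c_\zeta^+-c_\zeta^-$ is nonzero. As in Theorem~\ref{bound}, Lemma~\ref{axis}(b) shows that one of the functions $A(z,\pm1)$, $B(z,\pm1)$ is not $o(z^\lambda)$.

At $x=\pm ze_1$, $y=e_1$ we have $K=A$ and $\partial_{x_2}K=e_2e_1B$. The estimate \eqref{interior} holds for $K$, so $\max_\theta|K|$ is not $o(z^\lambda)$. A bound $C(\sin\theta)^{-a}$ with $a<\lambda$ would make the right side of \eqref{interior} $O(z^a)$ at these points, so it is impossible too.

For the last claim, repeat the proof of Theorem~\ref{HYper}. Since $\uv^2=0$, we have $\langle v,x\rangle^k\uv\in\cM_k$. If $c^+_{\zeta_0}\ne0$, multiply the integrand of $f_R$ by $\uv_\xi/R$; then \eqref{gauss} holds with $c^+_\zeta$ in place of $c_\zeta$. If $c^-_{\zeta_0}\ne0$, multiply it by $\ux\,\uv_\xi/R^2$; then \eqref{gauss} holds with $\zeta\bar\tau c_\zeta^-$ in place of $c_\zeta$ and the factor $\uy\,\uv_\xi/R^2$ on the right. After translation by $x_R$, these factors grow at most linearly in $x$ and converge to the nonzero constants $e_1+ie_2$ and $e_1(e_1+ie_2)/\Re\tau$. The rest of the argument is unchanged.
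\end{proof}

Part (b) improves the odd-dimensional bound $C(1+z)$ of \cite{LBDC} to a constant. For the Clifford-Fourier transform we obtain the following.

\begin{corollary}\label{CFT}
The Clifford-Fourier kernel satisfies \eqref{main} for every $m\ge2$. For $m\ge3$, the exponent is optimal in both resulting bounds $C(1+z)^\lambda$ and $C(\sin\theta)^{-\lambda}$, and the transform fails $(\mathrm{HY}_p)$ for every $p<2$. For odd $m$ the kernel has no closed formula.
\end{corollary}
\begin{proof}
Only the last claim is not contained in Theorem~\ref{cliff}. By \eqref{Aaxis} and Lemma~\ref{axis}(a), $z^\lambda K(z,1)$ is congruent modulo $\cB$ to a combination of $G_1$ and $G_{-1}$ with nonzero polynomial coefficients. Apply Lemma~\ref{indep}.
\end{proof}

\section{Conclusions and remarks}\label{sec4}

For periodic eigenvalues, the size of the kernel does not depend on the parity of the dimension, although the existence of a closed formula does. The growth is concentrated near parallel vectors. For $m\ge3$ it rules out every Hausdorff-Young inequality with $p<2$, unless the eigenvalues are antiperiodic.

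Three questions on non-periodic eigenvalues are not settled here. We do not classify the bounded kernels for $m=2$, where all periodic kernels are bounded. For $p_0\le p<2$, we show that antiperiodicity is no longer forced, but we do not list all transforms satisfying $(\mathrm{HY}_p)$. Finally, in the Clifford setting we have treated only the periodic case.

\appendix
\section{Appendix}

\subsection{Special functions}

We use the following classical facts on Bessel functions; see \cite{Watson}, and \cite[6.611, 6.646]{GR} for \eqref{laplace}. For $z>0$,
\begin{gather}
2J_\nu'=J_{\nu-1}-J_{\nu+1},\qquad 2\nu J_\nu=z(J_{\nu-1}+J_{\nu+1}),\label{recur}\\
J_\nu(z)=\sqrt{2/(\pi z)}\,\cos\bigl(z-\tfrac{\nu\pi}2-\tfrac\pi4\bigr)+O_\nu(z^{-3/2})\qquad(z\to\infty),\label{asymp}\\
J_\nu(z)=\frac1{2\pi i}\int\e^{\frac z2(v-1/v)}v^{-\nu-1}\dd v.\label{schlafli}
\end{gather}
The contour in \eqref{schlafli} comes from $-\infty$ along the negative axis, runs counterclockwise round a circle centred at $0$, and returns. For $\Re\sigma>0$, $r=\sqrt{\sigma^2+1}$, $\nu>-1$ and $a\ge0$,
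\begin{equation}\label{laplace}
\int_0^\infty\e^{-\sigma z}J_\nu(z)\dd z=\frac{(\sigma+r)^{-\nu}}r,\qquad\int_a^\infty\e^{-\sigma z}J_0\bigl(\sqrt{z^2-a^2}\bigr)\dd z=\frac{\e^{-ar}}r .
\end{equation}
For $\nu,\nu'>0$ with $\nu-\nu'\in2\mZ$,
\begin{equation}\label{orth}
\int_0^\infty J_\nu(z)J_{\nu'}(z)\frac{\mathrm dz}z=\frac{\delta_{\nu\nu'}}{2\nu}.
\end{equation}
Uniformly in $\nu\ge\frac12$ (see \cite[\S\S3.31, 13.74]{Watson} and \cite{Landau}),
\begin{equation}\label{Jbounds}
|J_\nu(z)|\le\Bigl(\frac{\e z}{2\nu}\Bigr)^\nu,\qquad|J_\nu(z)|\le Cz^{-1/3},\qquad|J_\nu(z)|\le(z^2-\nu^2)^{-1/4}\quad(z>\nu).
\end{equation}

We need three consequences. For $\nu\ge1$ and $z\ge1$,
\begin{equation}\label{Jprime}
|J_\nu'(z)|\le Cz^{-1/2},\qquad\int_0^\nu|J_\nu(u)|\dd u\le C\nu^{1/3}.
\end{equation}
For the first, differentiate \eqref{schlafli} with radius $1$. The rays contribute $O(1/z)$. The circle gives $\frac1\pi\int_0^\pi\sin\phi\,\sin(\nu\phi-z\sin\phi)\dd\phi$. By van der Corput's second derivative test, the part where $\sin\phi\approx2^{-j}$ is $O(2^{-j}(2^{-j}z)^{-1/2})$, and these bounds are summable. For the second, the radius $\exp(\nu^{-1/3})$ gives $|J_\nu(u)|\le C\exp(-(\nu-u)\nu^{-1/3})$ for $u\le\nu$. The third consequence is
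\begin{equation}\label{osc}
\Bigl|\int_0^z\e^{iuw}J_0(u)\dd u\Bigr|\le C(1-w^2)^{-1/2}\qquad(z>0,\ |w|<1).
\end{equation}
It follows from \eqref{asymp} and $|\int_0^z\e^{iau}u^{-1/2}\dd u|\le C|a|^{-1/2}$.

For the Gegenbauer polynomials, with $|\rho|<1$,
\begin{equation}\label{generating}
\sum_k\rho^kC_k^\lambda(w)=\frac1{(1-2\rho w+\rho^2)^\lambda},\qquad\sum_k\rho^kZ_k(w)=\frac{1-\rho^2}{(1-2\rho w+\rho^2)^{\lambda+1}} .
\end{equation}
For $\lambda>0$, the normalized polynomials $\widetilde C_k^\lambda=C_k^\lambda/C_k^\lambda(1)=Z_k/d_k$ satisfy \cite[\S\S4.7, 7.33]{Szego}
\begin{equation}\label{geg}
|\widetilde C_k^\lambda(\cos\theta)|\le C(1+k\sin\theta)^{-\lambda},\qquad\widetilde C_k^\lambda-\widetilde C^\lambda_{k+2}=\frac{2(k+\lambda+1)}{2\lambda+1}(1-w^2)\widetilde C_k^{\lambda+1}.
\end{equation}

\subsection{Closed formulas}

We regard $\cB$ as a differential module over $\mC(z)$. Each generator of $\cB$ lies in a finite-dimensional semisimple submodule. This is clear for $z^a$ and $\e^{bz}$. For $\nu\notin\frac12+\mZ$, Bessel's equation is irreducible over $\mC(z)$ \cite{Kolchin}. For $\nu\in\frac12+\mZ$, $J_\nu(bz)$ is a $\mC(z)$-combination of $z^{1/2}\e^{\pm ibz}$.

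Tensor products of finite-dimensional semisimple differential modules are semisimple. Indeed, by the equivalence with representations of the differential Galois group \cite[Chapter 2]{PS}, this is Chevalley's theorem on tensor products in characteristic zero. Hence $\cB$ is semisimple, and every submodule is a direct summand.

\begin{lemma}\label{indep}
Consider finitely many distinct $\zeta\ne\pm i$ of modulus one. If $m$ is even, assume that at most one member of each pair $\{\zeta,-\bar\zeta\}$ occurs. Then the corresponding $G_\zeta$ are linearly independent over $\mC(z)$ modulo $\cB$.
\end{lemma}
\begin{proof}
Lowering $\lambda$ by one multiplies $G_\zeta$ by $\zeta$ modulo $\cB$, so we may assume $\lambda\in\{0,\frac12\}$. Take a shortest nontrivial relation $Y=\sum P_\zeta G_\zeta\in\cB$, normalized by $P_{\zeta_0}=1$, and put $\kappa=i\sin\gamma_0\ne\pm i$.

By \eqref{ode}, applying $\partial_z-\kappa$ gives a shorter relation. So its coefficients $P_\zeta'+i(\sin\gamma-\sin\gamma_0)P_\zeta$ all vanish. Thus the $P_\zeta$ are constants, and only $\zeta_0$ and $-\bar\zeta_0$ can occur. Consequently
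\[
Y'-\kappa Y=\tfrac12\sum P_\zeta\bigl(J_{\lambda-1}+\bar\zeta J_\lambda\bigr),
\]
and the right side is nonzero because $\bar\zeta_0\ne-\zeta_0$. By projecting $\cB$ onto the submodule $\mC(z)J_\lambda+\mC(z)J_{\lambda-1}$, we find a solution of this equation in that submodule.

If $\lambda=\frac12$, the right side is a nonzero constant combination of $z^{-1/2}\e^{\pm iz}$. So for one choice of sign there is a rational $P$ with
\[
P'-P/(2z)+(\pm i-\kappa)P=1 .
\]
Comparing orders at the finite points shows that $P$ is a polynomial with $P(0)=0$. But then the left side has positive degree, a contradiction.

If $\lambda=0$, only $\zeta_0$ occurs, and $(\partial_z-\kappa)(Y-\frac12J_0)=\frac12\cos\gamma_0\,J_0$. So there are rational $A,B$ with $(\partial_z-\kappa)(AJ_0+BJ_1)=J_0$, that is,
\[
A'+B-\kappa A=1,\qquad B'-B/z-A-\kappa B=0 .
\]
A pole of highest order of $A$ or $B$ cannot cancel, so both are polynomials, and $B(0)=0$. Since $1+\kappa^2\ne0$, comparing the top coefficients shows that both are constant. Then $A=B=0$, which contradicts the first equation.
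\end{proof}

\subsection{Bounded kernels in dimension three}\label{three}

\begin{proof}[Proof of Theorem~\ref{bounded} for $m=3$]
Suppose that $S_k=S_k^0+\eta_k$, where $S^0$ is $4$-periodic and $\eta$ has sparse support. Since $|S_k-S_{k-2}|=1$, the sequence $\eta$ is bounded. The sequence $\mu_k^0=S^0_k-S^0_{k-2}$ is antiperiodic, and up to finitely many terms $K_\mu=K_{\mu^0}+\sum\eta_kW_k$. By Lemma~\ref{pair}, $|W_k|\le C(k/z)^{1/2}$ for $k\le3z$ and $|W_k|\le Ck2^{-k}$ otherwise. The sum over a sparse set is therefore bounded.

Conversely, let $K_\mu$ be bounded, so that $|U(z)|\le Cz^{1/2}$. We work in one parity class. Put $\kappa_k=\mu_k+\mu_{k+2}$, and let $\Lambda$ be the support of this sequence.

\emph{Step 1: $\Lambda$ is sparse.} Use \eqref{test} with $n=3$ and lower limit $R/3$, for $N\in[R,2R]$. The functions $\sqrt{2\nu}J_\nu$ are orthonormal in $L^2(\mathrm dz/z)$. Bessel's inequality gives
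\[
\sum_{R\le N\le2R}|b_3(N)|^2\le C+CR^5\int_{R/3}^\infty|U|^2z^{-7}\dd z\le C .
\]
As $8b_3(N)\in\mZ[i]$, the support of $b_3$ is sparse. Suppose that $b_3$ vanishes at $N,N+2,\dots,N+10$. Then $i^{-k}\mu_k$ agrees at nine consecutive points with a polynomial of degree at most two. It takes at most four values there, so it is constant and $\kappa_N=0$. This proves the claim. Let $M$ bound the number of elements of $\Lambda$ in each $[R,2R]$.

\emph{Step 2: limits of translates have sum zero.} Fix $n\ge3$ in \eqref{test}, with lower limit $N/3$. By \eqref{Jprime}, the range $N/3\le z\le\nu$ contributes $O_n(N^{-1/6})$. On $z>\nu$ we use \eqref{Jbounds}. This gives, with $C$ independent of $n$,
\[
\limsup_{N\to\infty}|b_n(N)|\le C\int_1^\infty u^{-n}(u-1)^{-1/4}\dd u\le Cn^{-3/4}.
\]
Note that $b_n(N)=2^{-n}\sum_j\binom{n-1}j\kappa_{N+2j}$. Let $\kappa^*$ be a pointwise limit of translates $(\kappa_{N_l+2j})_{j\in\mZ}$ with $N_l\to\infty$. By Step 1 it has finite support, and
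\[
\Bigl|2^{-n}\sum_j\binom{n-1}j\kappa^*_{j-\lfloor n/2\rfloor}\Bigr|\le Cn^{-3/4}.
\]
Multiplying by $\sqrt n$ and letting $n\to\infty$, we get $\sum_j\kappa_j^*=0$.

\emph{Step 3: clusters.} An $L$-cluster is a maximal subset of $\Lambda$ whose consecutive gaps are at most $L$. An $L$-cluster starting beyond $ML$ has at most $M$ elements. We claim that, for some $L$, the $\kappa_k$ sum to zero over all but finitely many $L$-clusters.

If not, choose for each $L$ an $L$-cluster that starts beyond $ML$ and has nonzero sum. Along a subsequence, the number of elements and the values $\kappa_k$ are constant, and each gap is either constant or tends to infinity. The gaps of the second kind cut the cluster into pieces. Each piece is the full support of a limit of translates, so it has sum zero by Step 2. This contradiction proves the claim.

\emph{Step 4.} We have $(S_k+S_{k+2})-(S_{k-2}+S_k)=\kappa_k$. By Step 3, $S_k+S_{k+2}=2S_k+\mu_{k+2}$ is constant for all large $k$ outside the convex hulls of the $L$-clusters. These hulls form a sparse set. If $k\equiv k'\pmod4$ are two such indices, then $|S_k-S_{k'}|\le1$. But $S_k-S_{k'}$ is a sum of an even number of units of $\mZ[i]$, so it is a multiple of $1+i$. Hence $S_k=S_{k'}$, as required.
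\end{proof}

\end{document}
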